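# The optimal ratio 1 − 1/e for budgeted submodular maximization in quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that maximizes a monotone submodular function under a knapsack constraint with ratio exactly 1 − 1/e, using O(n²) value queries and time. The best previous bound was O(n⁴). We also give a deterministic (1 − 1/e − ε)-approximation that uses $2^{O(\varepsilon^{-1}\log^3(1/\varepsilon))}\,n$ queries. The best previous nearly linear bound was $(1/\varepsilon)^{O(1/\varepsilon^4)}\,n\log n$.

## 1. Introduction

In Budgeted Submodular Maximization (BSM) we are given a set $V$ of $n$ items, positive costs $c(u)$, a budget, and a value oracle for a non-negative monotone submodular function $f$ on $2^V$. The goal is to maximize $f(S)$ over the sets $S$ whose total cost $c(S)$ is within the budget. No constant ratio above $1-1/e$ is achievable with polynomially many queries [NW78]. As in [FNS23], an oracle call or an arithmetic operation takes unit time.

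### Previous results

Sviridenko [Svi04], building on Khuller, Moss and Naor [KMN99], obtained the ratio $1-1/e$ by enumerating three items and completing greedily. Feldman, Nutov and Shoham [FNS23] showed that two items suffice, as did Kulik, Schwartz and Shachnai [KSS21]. The table lists the best bounds we know of; see also the September 2026 account in [LZ26].

| Source | Ratio | Queries |
|---|---|---|
| [Svi04] | $1-1/e$ | $O(n^5)$ |
| [FNS23], [KSS21] | $1-1/e$ | $O(n^4)$ |
| [FNS23] | $1-1/e-\varepsilon$ | $\tilde O(n^3/\varepsilon)$ |
| [FNS23] | $0.6174-\varepsilon$ | $\tilde O(n^2/\varepsilon)$ |
| Ene and Nguyen [EN19] | $1-1/e-\varepsilon$ | $(1/\varepsilon)^{O(1/\varepsilon^4)}\,n\log n$ |
| Li, Feldman, Kazemi and Karbasi [LFKK22] | $1/2-\varepsilon$ | $O(n\varepsilon^{-1}\log(1/\varepsilon))$ |
| **Theorem 1** | $1-1/e$ | $O(n^2)$ |
| **Theorem 2** | $1-1/e-\varepsilon$ | $2^{O(\varepsilon^{-1}\log^3(1/\varepsilon))}\,n$ |

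### New results

**Theorem 1.** There is a deterministic $(1-1/e)$-approximation algorithm for BSM that uses $O(n^2)$ queries and time.

This is the same order as a single run of the plain greedy algorithm, and there is no $\varepsilon$ loss in the ratio.

**Theorem 2.** For every $\varepsilon\in(0,1/2)$ there is a deterministic $(1-1/e-\varepsilon)$-approximation algorithm for BSM that uses $2^{O(\varepsilon^{-1}\log^3(1/\varepsilon))}\,n$ queries. Its running time is of the same order, plus $O(n\log n)$ for sorting the costs.

This raises the ratio known for linearly many queries from $1/2-\varepsilon$ to $1-1/e-\varepsilon$.

Both results are asymptotic. The constant hidden in Theorem 1 is enormous, and we make no claim of practicality.

### Approach

Section 3 proves Theorem 2 in a form that gains extra value when one item of an optimal solution is given. If some optimal item has a constant fraction of the optimal value, this gain pays for a constant $\varepsilon$. Trying all $n$ items then gives Theorem 1.

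The main difficulty is the case where all optimal items are cheap, with typical cost $\ell$. Greedy then loses $O(\ell)$ at the end of the budget, and taking one optimal item early repays this loss. But a threshold greedy run of the required precision costs $O(n/\ell)$, so one run per guess is too slow. In Section 4 we test about $1/\ell$ guesses in each run, by offering a small discount to items not yet tried. If an optimal item accepts the discount, we have guessed it. If all optimal items of typical cost refuse, their marginal values are low, and this forces the greedy process to be ahead of schedule.

We use the following known ideas:

- descending thresholds and guessing of marginal values [BV14];
- choosing the cheapest item with a guessed marginal value, and keeping few fractional coordinates [EN19];
- a discrete version of the swap process of [GKSS26];
- pipage rounding [AS04];
- the estimate of the optimum from [LFKK22].

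All the facts needed are proved below.

## 2. Preliminaries

Scale the budget to 1 and delete the items of cost above 1. We may assume $f(\emptyset)=0$, since a ratio for $f-f(\emptyset)$ implies the same ratio for $f$. Write $f(X\mid S)=f(X\cup S)-f(S)$. This quantity is non-increasing in $S$ and subadditive in $X$. Fix an optimal solution $O$.

**Lemma 3** ([LFKK22]). With $O(n)$ queries one can compute $\Gamma$ with $f(O)\le\Gamma\le 8f(O)$.

*Proof.* Start with $S=\emptyset$, scan the items once, and add $u$ if $f(u\mid S)\ge c(u)f(S)$. Return $\Gamma=2f(S)$. At the end, $f(o\mid S)\le c(o)f(S)$ for all $o\in O$, so $f(O)\le 2f(S)$.

If $c(S)\le1$, then $f(S)\le f(O)$. Otherwise let $T$ be the shortest suffix of $S$, in order of insertion, with $c(T)>1$. The insertion rule gives $f(S)\ge 2f(S\setminus T)$, so $f(T)\ge f(S)/2$. Since $T$ is one item plus a feasible set, $f(T)\le 2f(O)$. Hence $f(S)\le4f(O)$. ∎

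The case $\Gamma=0$ is trivial. Our algorithms are invariant under scaling of $f$, so in the analysis we assume
$$f(O)=1,\qquad 1\le\Gamma\le 8 .$$

## 3. A linear-query algorithm

In this section $\varepsilon=1/k$ for an integer $k\ge10$, and the constants in $O(\cdot)$ are absolute.

**Proposition 4.** There are an absolute constant $C_0$ and a deterministic algorithm with the following property. Given a feasible set $Y$, it returns a feasible set $S$ within the query and time bounds of Theorem 2. If $Y\subseteq O$, then
$$f(S)\ \ge\ 1-\frac1e+\frac{f(Y)}e-C_0\varepsilon .$$

Theorem 2 is the case $Y=\emptyset$, after rescaling $\varepsilon$.

### 3.1 Splitting the optimum

Let $K=k+\lceil 2k\ln k\rceil$.

**Lemma 5.** For every $Y\subseteq O$ there are $L,X\subseteq O\setminus Y$ and $b\ge0$ such that

- $|L|\le K$ and $c(Y)+c(L)+b\le1$;
- $c(X)\le b$, and $c(x)\le\varepsilon b$ for all $x\in X$;
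- $f(Y\cup L\cup X)\ge1-\varepsilon$.

*Proof.* List $O\setminus Y$ as $o_1,\dots,o_m$ by non-increasing cost, and let $B_i=\sum_{j>i}c(o_j)$. If $m\le K$, take $L=O\setminus Y$, $X=\emptyset$ and $b=0$. So assume $m>K$.

If $c(o_{i+1})\le\varepsilon B_i$ for some $0\le i\le K$, take $L=\{o_1,\dots,o_i\}$, $X=\{o_{i+1},\dots,o_m\}$ and $b=B_i$.

Otherwise $B_{i+1}<(1-\varepsilon)B_i$ for all $i\le K$. Hence
$$B_K\le(1-\varepsilon)^{K-k}B_k\le\varepsilon^2B_k<\varepsilon\, c(o_{k+1}).$$
By submodularity $\sum_{j\le k}f(o_j\mid O\setminus\{o_j\})\le1$, so some $j\le k$ has $f(O\setminus\{o_j\})\ge1-\varepsilon$. Take $L=\{o_1,\dots,o_K\}\setminus\{o_j\}$, $X=\{o_{K+1},\dots,o_m\}$ and $b=c(o_j)$. Then $c(X)=B_K\le\varepsilon b$. ∎

### 3.2 Finding the scale of b

The number $b$ is unknown and may be arbitrarily small. We reduce it to a number of possibilities that depends only on $\varepsilon$. For $0\le y\le f(V)$ let $\mu(y)=\min\{c(Z):f(Z)\ge y\}$.

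**Lemma 6.** Given $0<y\le\min\{2\Gamma,f(V)\}$, one can find with $O(n\log k)$ queries a set $G$ with $f(G)\ge y-\varepsilon\Gamma$ and $c(G)\le10k\,\mu(y)$.

*Proof.* Write $\mu=\mu(y)$, and let $Z$ attain it. Sort the items by non-decreasing cost.

For $\beta>0$ and an integer $g\ge1$, define $\mathrm{Test}(\beta,g)$ as follows. Split the items of cost at most $\beta$ into blocks of $g$ consecutive items; the last block may be smaller. Put $d=\varepsilon\Gamma/(2g\beta)$. Starting from $S=\emptyset$, scan the blocks and add a block $W$ if $f(W\mid S)\ge d\,c(W)$. Stop with success as soon as $f(S)\ge y-\varepsilon\Gamma$. This takes $O(1+n/g)$ queries.

*A successful test returns a set of cost at most $5kg\beta$.* Before its last block is added, $c(S)\le f(S)/d\le2\Gamma/d=4kg\beta$. The last block costs at most $g\beta$.

*The test succeeds if $\beta\ge\mu$.* In that case every item of $Z$ lies in a block. Call the difference between the largest and smallest cost in a block its spread. The spreads sum to at most $\beta$. A block containing $z$ costs at most $g\cdot(c(z)+\text{its spread})$. So the blocks meeting $Z$ cost at most $g(\mu+\beta)\le2g\beta$ in total. After a complete scan we therefore have $f(Z\mid S)\le 2g\beta d=\varepsilon\Gamma$, which gives success.

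Initially let $G$ be the shortest prefix of the sorted order with $f(G)\ge y$. The set $Z$ is not contained in a shorter prefix, so $c(G)\le n\mu$. Now perform rounds for $g=2^{\lceil\log_2n\rceil},\dots,4,2,1$, stopping early if $G=\emptyset$. In round $g$, run $\mathrm{Test}(c(G)/2^i,g)$ for all integers $0\le i\le\log_2(20kg)$. Then replace $G$ by the cheapest set among $G$ and the successful outputs.

We claim that $c(G)\le20kg\mu$ before round $g$ and $c(G)\le10kg\mu$ after it. The first bound holds initially, and otherwise follows from the previous round. If $c(G)<\mu$, the second bound is immediate. If not, some tested $\beta$ lies in $[\mu,2\mu)$, and that test returns a set of cost at most $10kg\mu$.

The round $g=1$ gives the required set. The number of queries is $\sum_gO\big((n/g)\log(kg)\big)=O(n\log k)$. After sorting, the time is of the same order if we use prefix sums of the costs and store sets as lists of blocks. ∎

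**Lemma 7.** With $O(nk\log k)$ queries one can compute a list of $O(k^2\log k)$ pairs $(G,\hat b)$ with the following property. Whenever $c(X)\le b\le1$, some pair satisfies one of:

1. $\hat b=0$, $c(G)\le b$ and $f(X\mid G)\le2\varepsilon\Gamma$;
2. $G=\emptyset$ and $0<\hat b\le b\le(1+\varepsilon)\hat b$.

*Proof.* Consider the values $y_j=j\varepsilon\Gamma$, for integers $j\ge0$, that are at most $\min\{2\Gamma,f(V)\}$. Let $G_0=\emptyset$, and for $j\ge1$ let $G_j$ be the set from Lemma 6 for $y_j$. List the pairs $(G_j,0)$. Also list the pairs $(\emptyset,\,c(G_j)(1+\varepsilon)^{-i})$ for $0\le i\le\lceil\log_{1+\varepsilon}(20k)\rceil$.

Given $X$ and $b$, let $j$ be the largest index with $\mu(y_j)\le2b$.

Suppose $c(G_j)\le b$. Then $G_j\cup X$ has cost at most $2b$. As a union of two feasible sets, it has value at most $\min\{2\Gamma,f(V)\}$. By the maximality of $j$, its value is less than $y_j+\varepsilon\Gamma$. Since $f(G_j)\ge y_j-\varepsilon\Gamma$, alternative 1 holds.

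Otherwise $b<c(G_j)\le20kb$, and one of the listed pairs satisfies alternative 2. ∎

### 3.3 The algorithm

Let $N=\lceil K\ln k\rceil$ and $t_r=(1-1/K)^{N-r}$ for $0\le r\le N$. Put $\Delta_r=t_r-t_{r-1}$. Then
$$t_0\le\varepsilon,\qquad t_N=1,\qquad \Delta_r=t_r/K\le\varepsilon .$$

The algorithm is run for every pair $(G,\hat b)$ from Lemma 7. Its state consists of:

- a time $t$, initially $t_0$;
- $K$ *slots* holding items $a_1,\dots,a_K$, each initially a dummy item $\bot$ that has cost 0 and no effect on $f$;
- a list of *tickets* $(u,p)$ with $u\in V$ and $p\in(0,1]$, initially empty.

An item may appear in several slots and tickets. The state defines a random set $R$. Each slot fires with probability $t$ and each ticket $(u,p)$ fires with probability $p$, all independently. The set $R$ consists of $Y\cup G$ and the items of the fired slots and tickets. Let $R_{-i}$ be the same set with slot $i$ ignored. Define
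$$\Phi=\mathbb E f(R),\qquad w_i(u)=\mathbb E f(u\mid R_{-i}).$$
Then $\Phi=\mathbb Ef(R_{-i})+t\,w_i(a_i)$ for each $i$. All expectations are computed exactly, by enumeration.

Round $r=1,\dots,N$ has three steps.

1. **Buy** (skipped if $\hat b=0$). Set the allowance $z=(1-2\varepsilon)\Delta_r\hat b$. For $j=k,k-1,\dots,1$, make a pass over the items of cost at most $2\varepsilon\hat b$ with threshold $d=j\varepsilon\Gamma/\hat b$. Whenever $\mathbb Ef(u\mid R)\ge d\,c(u)$, add the ticket $(u,p)$ with $p=\min\{1,z/c(u)\}$ and decrease $z$ by $p\,c(u)$. End the step as soon as $z=0$.
2. **Raise.** Increase $t$ from $t_{r-1}$ to $t_r$.
3. **Swap.** Branch over the following choices. Either do nothing, or choose a slot $i$ and a multiple $y\in[0,\Gamma]$ of $\varepsilon\Gamma/K$. In the latter case, replace $a_i$ by a cheapest $u\in V\cup\{\bot\}$ with $w_i(u)\ge y$, if there is one.

At the end of each branch, enumerate all possible outcomes of $R$. Return the best feasible set among $Y$ and all the outcomes found.

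**Complexity.** Each round creates at most one ticket with $p<1$. So an expectation takes $O(2^{N+K})$ queries. A round needs $O(Kn)$ expectations and has $O(K^2k)$ branches. Since $N=O(k\log^2k)$, the total over all pairs and branches is $2^{O(k\log^3k)}n$.

### 3.4 Proof of Proposition 4

Take $L,X,b$ from Lemma 5, and a pair $(G,\hat b)$ that satisfies Lemma 7 for $X$ and $b$. Write $L=\{o_1,\dots,o_K\}$, padding with $\bot$. We follow one branch, along which $c(a_i)\le c(o_i)$ holds for all $i$. Let $\Phi_r$ be the value of $\Phi$ after round $r$.

Fix a round $r$ and write $\Delta=\Delta_r$. Let $R'$, $a_i$ and $w_i$ refer to the state just after Raise. During Buy and Raise the random set only grows, under the natural coupling, so expected marginal values only decrease. Put $M=\mathbb Ef(X\mid R')$, and note that $M\le f(X)\le1$.

**Buy increases $\Phi$ by at least $\Delta(M-O(\varepsilon))$.** Under alternative 1 of Lemma 7 we have $M\le2\varepsilon\Gamma$, and there is nothing to prove.

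Under alternative 2, every $x\in X$ has $c(x)\le\varepsilon b\le2\varepsilon\hat b$, so it is scanned. A ticket $(u,p)$ bought at threshold $d$ increases $\Phi$ by at least $d\,p\,c(u)$. There are three cases.

- *The allowance runs out in the first pass.* The gain is at least $(1-2\varepsilon)\Delta\Gamma\ge(1-2\varepsilon)\Delta M$.
- *It runs out in a later pass, with threshold $d$.* In the preceding pass, each $x\in X$ was rejected or received a ticket with $p=1$. Thus
$$M\le(d+\varepsilon\Gamma/\hat b)\,c(X)\le(1+\varepsilon)(d\hat b+\varepsilon\Gamma).$$
The gain is at least $(1-2\varepsilon)\Delta\, d\hat b\ge\Delta(M-O(\varepsilon))$.
- *It never runs out.* The last pass gives $M\le(1+\varepsilon)\varepsilon\Gamma=O(\varepsilon)$.

**Raise increases $\Phi$ by at least $\Delta\sum_iw_i(a_i)$.** The derivative of $\Phi$ with respect to $t$ is $\sum_i\mathbb Ef(a_i\mid R_{-i})$, and this is non-increasing in $t$.

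**Some Swap choice increases $\Phi$ by at least**
$$\max\Big\{0,\ \Delta\sum_i\big(w_i(o_i)-w_i(a_i)\big)-\Delta\varepsilon\Gamma\Big\}.$$
Choose $i$ maximizing $w_i(o_i)-w_i(a_i)$. Let $y$ be $w_i(o_i)$ rounded down to a multiple of $\varepsilon\Gamma/K$; note that $w_i(o_i)\le1\le\Gamma$. The item $o_i$ is a candidate, so the chosen item $u$ has $c(u)\le c(o_i)$. The swap changes $\Phi$ by
$$t_r\big(w_i(u)-w_i(a_i)\big)\ \ge\ K\Delta\big(w_i(o_i)-w_i(a_i)-\varepsilon\Gamma/K\big).$$
We follow this choice if the change is non-negative, and do nothing otherwise.

Add the three bounds. Using $w_i(o_i)\ge\mathbb Ef(o_i\mid R')$, $Y\subseteq R'$ and $\mathbb Ef(R')\le\Phi_r$, we obtain
$$\Phi_r-\Phi_{r-1}\ \ge\ \Delta\big(\mathbb Ef(Y\cup L\cup X\mid R')-O(\varepsilon)\big)\ \ge\ \Delta\,(1-C\varepsilon-\Phi_r)$$
for an absolute constant $C$. Equivalently,
$$1-C\varepsilon-\Phi_r\le\frac{1-C\varepsilon-\Phi_{r-1}}{1+\Delta_r}.$$
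We have $\Phi_0\ge f(Y)$ and $\sum_r\ln(1+\Delta_r)\ge(1-\varepsilon)\sum_r\Delta_r\ge(1-\varepsilon)^2$. Therefore
$$\Phi_N\ \ge\ 1-\frac{1-f(Y)}e-O(\varepsilon).$$

It remains to show that some feasible outcome of $R$ has value at least $\Phi_N$. At time $t=1$ every slot fires. The tickets satisfy $\sum p\,c(u)\le(1-2\varepsilon)\hat b$.

As a function of the ticket probabilities, $\Phi$ is multilinear with non-positive mixed second derivatives. So for two fractional tickets $(u,p)$ and $(u',p')$, it is convex along the line $(p+\xi/c(u),\ p'-\xi/c(u'))$. This line preserves $\sum p\,c(u)$. Moving in one of its two directions makes one of the probabilities 0 or 1 without decreasing $\Phi$.

Repeat until at most one fractional ticket remains, and round that ticket up. This does not decrease $\Phi$, and it adds cost at most $2\varepsilon\hat b$. The result is a possible outcome of $R$, of value at least $\Phi_N$. Its cost is at most
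$$c(Y)+c(L)+c(G)+\hat b\ \le\ c(Y)+c(L)+b\ \le\ 1 .\qquad∎$$

## 4. Testing many guesses in one greedy run

Fix $\theta=10^{-7}$.

**Proposition 8.** There is a deterministic algorithm that uses $O(n^2)$ queries and time and returns a feasible set. If $c(O)>1-\theta$ and $c(o)\le\theta$ for all $o\in O$, this set has value at least $1-1/e$.

### 4.1 The algorithm

Let $V'=\{u:c(u)\le\theta\}$. Give each item the *price*
$$\pi(u)=\frac{2c(u)}{2+c(u)},$$
and extend $\pi$ additively to sets. For $u\in V'$,
$$\pi(u)\ge1-e^{-c(u)},\qquad \pi(u)\ge(1-\theta)c(u),\qquad c(u)-\pi(u)\ge0.499\,c(u)^2. \tag{1}$$
The first inequality is equivalent to $\ln\frac{2+c}{2-c}\ge c$. The other two follow from $c-\pi=c^2/(2+c)$.

For each *scale* $s=2^{-j}$ with $1/(6n)\le s\le\theta$, put
$$\delta=\Gamma s/1000,\qquad\lambda=100\,\Gamma s,\qquad q=\lfloor\theta/s\rfloor\ge1 .$$
Initialize the set $U$ of *untried* items to $U_s=\{u\in V':s\le c(u)\le20s\}$. Repeat the following run, keeping $U$ from one run to the next, until some run makes fewer than $q$ discounted picks.

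> **Run.** Set $S=\emptyset$. For $\tau=2\Gamma,\ 2\Gamma-\delta,\ \dots,\ \delta$, make a pass over $V'$. Test each $u\notin S$ with $c(S)+c(u)\le1$ as follows.
>
> - The test is *discounted* if $u\in U$, $c(S)\le0.1$, and this run has so far made fewer than $q$ discounted picks. In that case, if $f(u\mid S)\ge(\tau-\lambda)\pi(u)$, add $u$ to $S$ and delete it from $U$. This is a *discounted pick*.
> - If the test is not discounted, add $u$ to $S$ if $f(u\mid S)\ge\tau\,\pi(u)$.

Return the best set produced by any run at any scale, or $\emptyset$ if there is no scale.

**Complexity.** A run makes $2000/s$ passes, so it costs $O(n/s)$. Every run except the last at its scale deletes $q\ge\theta/(2s)$ items from $U$. So scale $s$ has at most $1+2s|U_s|/\theta$ runs, and it costs $O(n/s+n|U_s|)$. We have $\sum_s1/s\le12n$, and each item lies in at most five of the sets $U_s$. The total is $O(n^2)$.

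### 4.2 Notation for one run

Assume the hypotheses of Proposition 8. List $O$ by non-increasing cost. Let $\ell$ be the cost of the item at which the cumulative cost first exceeds $1/2$. Then $\ell\le\theta$, and
$$c(\{o\in O:c(o)>\ell\})\ \le\ \tfrac12\ <\ c(\{o\in O:c(o)\ge\ell\}). \tag{2}$$
The optimal items of cost at most $\ell$ have total cost above $1/2-\theta$, so $\ell\ge1/(3n)$. Hence the algorithm uses a scale $s$ with $s\le\ell<2s$. Fix this scale.

Put $\sigma=\sum_{o\in O}c(o)^2$ and $\Pi=\pi(O)$. By (1) and (2),
$$\sigma\ge\ell/2,\qquad 0.99\le\Pi\le1-0.499\,\sigma. \tag{3}$$

Consider a run at scale $s$, with successive sets $\emptyset=S_0\subset\dots\subset S_m$. Put $x_i=c(S_i)$ and $h_i=1-f(S_i)$. Also put $x_{m+1}=1$ and $h_{m+1}=h_m$. For $i<m$, let $\tau_i$ be the threshold $\tau$ of the pass in which $S_i$ grows to $S_{i+1}$, and let $\tau_m=0$. For $t\in[x_i,x_{i+1})$ define
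$$S(t)=S_i,\qquad h(t)=h_i,\qquad\rho(t)=\tau_i+\delta .$$
Both $h$ and $\rho$ are non-increasing on $[0,1)$.

Call $t$ *initial* if $\rho(t)>2\Gamma$, that is, if the next item is added during the first pass. If $t$ is not initial, then there is a pass with threshold $\rho(t)$, and the current set is contained in $S(t)$ until the end of that pass. An item $o\in O$ with $c(o)\le1-t$ fits throughout that pass. So it either belongs to $S(t)$ or was rejected in that pass. Hence
$$f(o\mid S(t))\le\rho(t)\,\pi(o)\qquad\text{for } o\in O \text{ and non-initial } t\le1-c(o). \tag{4}$$
By monotonicity and submodularity, we also have for all $t$
$$h(t)\le\sum_{o\in O}f(o\mid S(t)). \tag{5}$$

For $t\le1-\theta$ define the *surplus*
$$A(t)=\Pi\rho(t)-h(t).$$
If $t$ is initial, then $A(t)\ge0.98$. Otherwise $A(t)\ge0$ by (4) and (5). In particular,
$$h(t)\le\rho(t)\qquad\text{for }t\le1-\theta. \tag{6}$$

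**Lemma 9.** For $0\le i\le j\le m+1$,
$$e^{x_j}h_j-e^{x_i}h_i\ \le\ \int_{x_i}^{x_j}e^t\big(h(t)-\rho(t)\big)\,dt+0.02\,\ell .$$

*Proof.* Let $\tau_i'=\tau_i-\lambda$ if the step from $S_i$ to $S_{i+1}$ is a discounted pick, and $\tau'_i=\tau_i$ otherwise. Then
$$h_i-h_{i+1}\ge\tau_i'\big(1-e^{-(x_{i+1}-x_i)}\big).$$
For $\tau_i'>0$ this follows from the test and (1). For $\tau_i'\le0$, which includes $i=m$, it is trivial. Multiplying by $e^{x_{i+1}}$ and rearranging gives
$$e^{x_{i+1}}h_{i+1}-e^{x_i}h_i\le\int_{x_i}^{x_{i+1}}e^t\,(h_i-\tau_i')\,dt .$$
Sum these inequalities. The discounted picks have total cost at most $20sq\le20\theta$. So replacing $\tau'_i$ by $\rho(t)$ causes a total error of at most
$$(e-1)\delta+20\theta e\lambda\ \le\ 0.014\,s+0.005\,s\ \le\ 0.02\,\ell .\qquad∎$$

### 4.3 A failed run has little surplus

Say that the run *fails* if $h_m>1/e$.

**Lemma 10.** If the run fails, then $e^th(t)\ge1-3\theta$ for all $t\in[0,1)$, and
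$$\int_0^{1-\theta}e^tA(t)\,dt+0.49\,\sigma\ <\ 1.03\,\ell .$$

*Proof.* **Step 1: $h(t)$ is close to $e^{-t}$.** By (6) and $h\le1$, the right side of Lemma 9 is always at most $e\theta+0.02\ell\le3\theta$. We have $e^{x_0}h_0=1$ and $e^{x_{m+1}}h_{m+1}>1$. Applying the lemma to the index pairs $(0,i)$ and $(i,m+1)$ gives
$$1-3\theta\le e^{x_i}h_i\le1+3\theta .$$
Also $x_m>1-\theta$, since otherwise (6) would give $h_m\le\rho(x_m)=\delta<1/e$. So every interval $[x_i,x_{i+1})$ has length at most $\theta$, and
$$1-3\theta\le e^th(t)\le1+5\theta\qquad\text{for all }t\in[0,1). \tag{7}$$

**Step 2: the final thresholds are at most about $1/e$.** Lemma 9 for the pair $(0,m+1)$ gives
$$0<\int_0^1e^t\big(h(t)-\rho(t)\big)\,dt+0.02\,\ell . \tag{8}$$
Together with (6), this implies $\int_0^{1-\theta}(\rho-h)\,dt\le3\theta$.

Let $T=\rho(1-\theta)$. On the interval $[1-\theta-10^{-3},\,1-\theta]$ we have $\rho\ge T$, and (7) gives $h\le1/e+0.0005$. Thus $10^{-3}(T-1/e-0.0005)\le3\theta$, and so $T\le1/e+0.001$.

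It follows that no $t\ge1-\theta$ is initial. Since $h(t)\ge h_m>1/e$, it also follows that $T-h(t)\le0.001$ for all $t$.

**Step 3: split the integral in (8) into three parts.**

*The interval $[0,1-\theta]$.* By (3) and (6),
$$h-\rho=-A-(1-\Pi)\rho\le-A-0.499\,\sigma h .$$
By (7), this part is at most $-\int_0^{1-\theta}e^tA\,dt-0.498\,\sigma$.

*The interval $[1-\theta,1-\ell]$.* Let $p(t)=\pi(\{o\in O:c(o)>1-t\})$. By (2), $p(t)\le1/2$.

For an item $o$ counted in $p(t)$, apply (4) at the time $1-c(o)\in[1-\theta,t)$. This gives $f(o\mid S(t))\le T\pi(o)$. For the other items of $O$, apply (4) at time $t$. Then (5) gives $h\le pT+(1-p)\rho$, and hence
$$h-\rho\ \le\ \frac{p}{1-p}\,(T-h)\ \le\ 0.002\,p .$$
Since $\int p(t)\,dt\le\sum_{o\in O}\pi(o)c(o)\le\sigma$, this part is at most $0.002\,e\,\sigma\le0.006\,\sigma$.

*The interval $[1-\ell,1)$.* By (7), this part is at most $(1+5\theta)\ell$.

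Substituting the three bounds into (8) proves the lemma. ∎

### 4.4 Proof of Proposition 8

Suppose that every run at scale $s$ fails. Lemma 10 gives $\sigma<2.11\,\ell$. Since $\sigma\ge\ell/2$, it also shows that every run at this scale satisfies
$$\int_0^{1-\theta}e^tA(t)\,dt<0.8\,\ell . \tag{9}$$

Let $O^*=\{o\in O:\ell\le c(o)\le10\ell\}$, and note that $O^*\subseteq U_s$. The optimal items of cost above $10\ell$ have total cost at most $\sigma/(10\ell)<0.211$. By (2), $c(O^*)>0.289$, and so $\pi(O^*)\ge1/4$.

**Case 1: some run at scale $s$ makes a discounted pick of an item $o^*\in O^*$.** Consider that run, and let $t\in[0.1+\theta,\,1-\theta]$. Then $o^*\in S(t)$, so the term of $o^*$ in (5) vanishes. If $t$ is not initial, (4), (5) and (6) give
$$A(t)\ge\pi(o^*)\rho(t)\ge\pi(o^*)h(t).$$
The bound $A(t)\ge\pi(o^*)h(t)$ also holds for initial $t$, where $A(t)\ge0.98$. By (1) and Lemma 10,
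$$\int_0^{1-\theta}e^tA\,dt\ \ge\ (1-\theta)\ell\cdot(1-3\theta)\cdot(0.9-2\theta)\ >\ 0.8\,\ell .$$
This contradicts (9).

**Case 2: no run at scale $s$ does so.** Then $O^*\subseteq U$ throughout. Consider the last run at this scale, which makes fewer than $q$ discounted picks.

Let $t\le0.1$ be non-initial. Until the end of the pass with threshold $\rho(t)$, the current set costs at most $0.1$. So every test of an item $o\in O^*$ up to that point was discounted, and by assumption $o$ was rejected each time. Hence
$$f(o\mid S(t))\le(\rho(t)-\lambda)\,\pi(o)\qquad\text{for all }o\in O^* .$$
Together with (4) and (5), this gives $A(t)\ge\lambda\pi(O^*)\ge\lambda/4$. The bound $A(t)\ge\lambda/4$ also holds for initial $t$, because $\lambda\le800\theta$. Since $\lambda\ge100s>50\ell$,
$$\int_0^{1-\theta}e^tA\,dt\ \ge\ 0.1\cdot\lambda/4\ >\ 1.25\,\ell .$$
This again contradicts (9).

So some run does not fail, and its set has value at least $1-1/e$. ∎

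## 5. Proof of Theorem 1

Fix a constant $\varepsilon=1/k$, with $k\ge10$, such that $C_0\varepsilon\le\theta/(20e)$. Run the following three procedures and return the best set found.

- **(a)** For every $u\in V$, run the algorithm of Proposition 4 with $Y=\{u\}$. The costs are sorted only once.
- **(b)** Run the algorithm of Proposition 8.
- **(c)** Start from $S=\emptyset$. Among the remaining items of cost at most $\theta/2$, repeatedly add one that maximizes $f(u\mid S)/c(u)$. Stop when $c(S)>1-\theta/2$ or no such item remains.

Each procedure returns feasible sets and uses $O(n^2)$ queries and time. Let $X=\{o\in O:c(o)\le\theta/2\}$ and $P=1-c(X)$. One of the following cases applies.

**Some $o\in O$ has $f(\{o\})\ge\theta/20$.** By Proposition 4, procedure (a) with $u=o$ returns a set of value at least
$$1-\frac1e+\frac{\theta}{20e}-C_0\varepsilon\ \ge\ 1-\frac1e .$$

**$P<\theta$.** Then $c(O)>1-\theta$. The items of $O\setminus X$ have total cost at most $P$, so every item of $O$ costs at most $\theta$. By Proposition 8, procedure (b) returns a set of value at least $1-1/e$.

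**$P\ge\theta$, and $f(\{o\})<\theta/20$ for all $o\in O$.** The set $O\setminus X$ has at most $2P/\theta$ items, so $f(X)\ge1-P/10$. In particular $X\ne\emptyset$ and $P<1$.

In procedure (c), each added item $u$ satisfies
$$f(u\mid S)\ge\frac{c(u)}{c(X)}\big(f(X)-f(S)\big),$$
by submodularity and the greedy choice. So adding $u$ multiplies $\max\{0,f(X)-f(S)\}$ by at most $e^{-c(u)/(1-P)}$. At the end, either $X\subseteq S$ or $c(S)>1-\theta/2\ge1-P/2$. In both cases,
$$f(X)-f(S)\ \le\ \exp\Big(-\frac{1-P/2}{1-P}\Big)\ \le\ e^{-1-P/2}\ \le\ \frac{1-P/3}{e}.$$
Since $3e<10$,
$$1-f(S)\ \le\ \frac P{10}+\frac1e-\frac P{3e}\ \le\ \frac1e .$$

In every case the returned set has value at least $(1-1/e)f(O)$. ∎

## 6. Open problems

We do not know whether the exact ratio $1-1/e$ is achievable with $O(n^{2-\gamma})$ queries for some $\gamma>0$. We also do not know whether the dependence on $1/\varepsilon$ in Theorem 2 can be made polynomial.
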